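\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wmax}{\overline{w}}
\newcommand{\wmin}{\underline{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic congruences, horizon shells\\
and the inversion of gravitational memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A null shell produces a jump in the $\cB$-tensor of a geodesic congruence. We
show that on a black hole horizon this $\cB$-memory can be inverted, and that
its trace suffices. The jump in the expansion of one congruence determines the
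soldering up to a Killing translation, and with it the energy density, current,
pressure and gravitational wave of the shell. This jump can also be prescribed.
For a stationary timelike congruence crossing a non-degenerate horizon, every
bounded smooth function is the expansion memory of exactly one shell covering
the horizon. We prove corresponding results for null congruences that leave the
shell converging, with or without twist. The twist-free result includes extremal
horizons. We assume no symmetry or smallness of the shell, and the results hold
in any dimension.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Impulsive light-like signals are described by soldering two space-times along a
null hypersurface \cite{Penrose,BI}. On a Killing horizon each generator may be
reparametrised independently before the two sides are joined. The resulting
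horizon shells depend on an arbitrary function on the horizon, and in general
they carry energy density, currents, pressure and an impulsive gravitational
wave \cite{BO}. Manzano and Mars have expressed these quantities in terms of the
soldering for general null boundaries \cite{MM1,MM2}, and explicit metrics are
known for backgrounds of constant curvature \cite{MOS}.

The response of timelike test particles to such a signal was calculated by
Barrab\`es and Hogan \cite{BH}. O'Loughlin and Demirchian \cite{OD} proposed the
jump in the tensor $\cB_{\alpha\beta}=\nabla_\beta T_\alpha$ of a geodesic
congruence as a covariant form of gravitational memory. They called it
$\cB$-memory and evaluated it for parallel light rays crossing a planar shell in
Minkowski space. It has since been evaluated for BMS-like solderings of
Schwarzschild \cite{BKB} and extremal \cite{BK} horizons.

These calculations start from the soldering and arrive at the memory. For
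$\cB$-memory to characterise the signal one also needs the converse: does the
memory determine the shell, and which memories occur? The closest results of
which we are aware concern special cases. Dray and 't~Hooft \cite{DtH} and
Sfetsos \cite{Sfetsos} obtain the soldering from the energy density, assuming
from the outset that it is a shift of the Kruskal coordinate which is constant
along each generator. Blau and O'Loughlin \cite{BO} show that a regular
Schwarzschild horizon shell carries no wave if its entire stress-energy tensor
vanishes. In Minkowski space the pressure fixes the soldering up to two free
functions on the cross-section \cite{MM1}.

In this paper we answer both questions for general solderings of Killing
horizons with compact cross-sections. In four dimensions the content of a shell
consists of six functions on the horizon. We find that one measured function,
the jump in the expansion of a single congruence, determines all six, and that
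within explicit bounds this function is arbitrary. On a Kerr--Newman horizon,
for example, every smooth bounded non-negative energy density is carried by
exactly one shell, whatever its dependence on time and angles. In particular,
zero energy density alone implies that there is no shell. These statements are
global. They fail for the planar shells of \cite{OD}, and they fail on any
portion of the Schwarzschild horizon that ends at a finite advanced time.

The idea is to read the formula for the expansion memory as a differential
equation for the soldering. In the Kruskal coordinate this equation is linear.
It is parabolic for twist-free light rays, elliptic for massive particles and
hypoelliptic for twisting light rays. Our uniqueness proofs adapt the Harnack
inequality method used for positive entire solutions of parabolic equations
\cite{HPS} and for elliptic equations in cylinders \cite{LN}; see also
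\cite{Sinai} for the forced Burgers equation. The parabolic case resembles mean
curvature flow in a null hypersurface \cite{RS}. Here we must show in addition
that the solution increases along every generator, since otherwise it is not a
soldering. This monotonicity also supplies the estimates needed for extremal
horizons and for twisting rays.

Section \ref{sec:memory} gives the $\cB$-memory of an arbitrary causal
congruence. In section \ref{sec:setup} we derive the equation for the soldering
and state our three theorems, which are proved in section \ref{sec:proofs}.
Section \ref{sec:examples} applies them to Kerr--Newman and Schwarzschild black
holes, and section \ref{sec:discussion} discusses their scope.

%=====================================================================
\section{$\cB$-memory of a horizon shell}
\label{sec:memory}

Let the null hypersurface $\cN$ separate a past domain $\cM^-$ from a future
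domain $\cM^+$. Both have dimension $d+2\geq3$ and are smooth up to $\cN$, and
the metric is continuous. On $\cN$ we use coordinates $y^a=(v,x^A)$, where
$n=\partial_v$ is the future directed generator and $x$ lies in a cross-section
$S$. For a horizon shell the induced metric $q_{AB}$ is independent of $v$, so
$\cN$ is totally geodesic on both sides. It therefore inherits two torsion-free
connections $D^\pm$. Both project to the Levi-Civita connection of $q$, and hence
\be
\label{eq:Y}
D^+_XZ-D^-_XZ=Y(X,Z)\,n
\ee
for a symmetric tensor $Y$. This is the jump in the transverse curvature,
$Y_{ab}=\frac12\gamma_{ab}$ in the notation of \cite{BO,OD}. It contains the
whole content of the shell.

Let $T$ be the future directed tangent of an affinely parametrised geodesic
congruence transverse to $\cN$, with $T\cdot T=0$ or $-1$. As in \cite{BH,OD},
$T$ is continuous across $\cN$. We write the pull-back of $-T_\alpha$ to $\cN$ as
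\be
\tau=E\,(\dd v+W_A\dd x^A),\qquad E=-T\cdot n>0 .
\ee
An orthonormal frame of $S$ lifts to vectors $e_A$ on $\cN$ with $\tau(e_A)=0$.
With respect to these the energy density, current and pressure of the shell are
\cite{BI,BO}
\be
\label{eq:content}
8\pi\mu=-\sum_AY(e_A,e_A),\qquad 8\pi j_A=Y(n,e_A),\qquad 8\pi p=-Y(n,n),
\ee
and the trace-free part of $Y(e_A,e_B)$ is the gravitational wave.

The completeness relation is
$g^{\alpha\beta}=h^{\alpha\beta}-(T^\alpha n^\beta+n^\alpha T^\beta)/E$, where
\be
h^{ab}=\sum_Ae_A^ae_A^b+\epsilon\,n^an^b,\qquad \epsilon=-\frac{T\cdot T}{E^2}\geq0 .
\ee
In components $h^{AB}=q^{AB}$, $h^{vA}=-W^A$ and $h^{vv}=|W|^2+\epsilon$. Both
contractions of $\cB_{\alpha\beta}$ with $T$ vanish, so $\cB$ is determined by
its pull-back $\cB^\pm_{ab}=-D^\pm_b\tau_a$, and the expansion is
$\theta^\pm=h^{ab}\cB^\pm_{ab}$. From \eqref{eq:Y} we obtain
\be
\label{eq:jump}
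[\cB_{ab}]=E\,Y_{ab},\qquad
[\theta]=E\,h^{ab}Y_{ab}=-8\pi E\,(\mu+\epsilon p).
\ee
This combines the jump formulae of \cite{BH} and \cite{OD}. We call $[\theta]$
the expansion memory. At any one point it measures a single component of $Y$.

%=====================================================================
\section{The setup and results}
\label{sec:setup}

We keep $\cM^-$ and the incoming congruence fixed. The future domain is bounded
by a Killing horizon $\cH=\RR\times S$ with Killing generator $\xi=\partial_t$
and constant surface gravity $\kappa$. For $X$ tangent to $\cH$ we have
$\nabla_X\xi=(\kappa\,\dd t+s)(X)\,\xi$, where $s$ is the rotation one-form on
$S$. Let $N$ be the null normal of the cuts $t=\text{const}$ with
$N\cdot\xi=-1$. Let $K_{AB}$ be the projection of $\nabla_\beta N_\alpha$ onto
the cuts, and $\theta_0=q^{AB}K_{AB}$. Our assumption on the horizon is that
\be
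\label{eq:assumption}
S\ \text{is compact, connected and without boundary, and}\quad\theta_0<0 .
\ee
The inequality says that ingoing light rays normal to some cut converge. We
verify it for Kerr--Newman black holes in section \ref{sec:examples}.

We fix the isometry that identifies the cross-sections of the two sides. A
\emph{soldering} is then a smooth map
\be
t=\phi(v,x),\qquad \phi_v>0,
\ee
from $\cN$ into $\cH$. These are the Newman-Unti solderings of \cite{BO,OD}. We
call a soldering \emph{complete} if it maps $\RR\times S$ onto $\cH$. Adding a
constant to $\phi$ is a Killing translation and does not change the shell.

Put $Q^\pm_{ab}=-D^\pm_aD^\pm_bv$, so that $Y=Q^+-Q^-$ by \eqref{eq:Y}. The
pull-back of $N_\alpha$ to $\cH$ is $-\dd t$, and therefore
\be
-D^+_aD^+_bt=\kappa\,t_at_b+s_at_b+s_bt_a+K_{ab},\qquad t_a=\partial_at .
\ee
The chain rule gives $D^+_aD^+_bt=\phi_{;ab}+\phi_vD^+_aD^+_bv$, where the
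semicolon refers to the product metric $\dd v^2+q$. Hence
\be
\label{eq:Yphi}
Y_{ab}=\frac{\phi_{;ab}+\kappa\,\phi_a\phi_b+s_a\phi_b+s_b\phi_a+K_{ab}}{\phi_v}-Q^-_{ab}.
\ee
This is a form of the matching formula of \cite{MM1,MM2}. For a null plane in
Minkowski space with $\phi=v-f(x)$ it gives $[\cB_{AB}]=-Ef_{AB}$, as in
\cite{OD}.

We now contract \eqref{eq:Yphi} with $h^{ab}$ and define
\be
\label{eq:nu}
\nu=-\frac{[\theta]}{E}-h^{ab}Q^-_{ab},\qquad
Lf=h^{ab}f_{;ab}+2h^{ab}s_af_b .
\ee
The quantities $E$, $h$ and $Q^-$ do not depend on the soldering, so prescribing
$\nu$ is the same as prescribing the expansion memory. A soldering produces this
memory if and only if
\be
\label{eq:phi}
\nu\,\phi_v+L\phi+\kappa\,h^{ab}\phi_a\phi_b+\theta_0=0 .
\ee
This equation is linear if $\kappa=0$. If $\kappa\neq0$ it becomes linear in the
Kruskal coordinate $U=e^{\kappa\phi}$,
\be
\label{eq:U}
PU\equiv LU+\nu\,U_v-c\,U=0,\qquad c=-\kappa\theta_0 .
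\ee

In the following theorems \eqref{eq:assumption} is assumed, all functions are
smooth, and uniqueness is understood up to an additive constant in $\phi$. The
first concerns light rays with closed wavefronts. We use $v$ to label the
wavefronts, so that $\tau=\dd v$ and $\nu=-\theta^+$.

\begin{theorem}[Twist-free null congruences]
\label{th:null}
Let $\kappa$ be arbitrary, let $\cN=(v_0,\infty)\times S$ with
$-\infty\leq v_0<0$, and let $T$ be null with $\tau=\dd v$. Let $\nu$ be any
positive function with $0<\nu_0\leq\nu\leq\nu_1$ for $v\geq0$. Then exactly one
soldering gives $\theta^+=-\nu$. It is complete if $v_0=-\infty$ and $\nu$ is
bounded on all of $\cN$.

Moreover, let $\phi^R$ solve \eqref{eq:phi} for $v\leq R$ with $\phi^R=0$ at
$v=R$. Then
\be
\label{eq:rate}
\sup_{v\leq v_1}(\phi-\phi^R)-\inf_{v\leq v_1}(\phi-\phi^R)
\leq Ce^{-\lambda(R-v_1)},\qquad 0\leq v_1\leq R-2,
\ee
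where $C,\lambda>0$ depend only on the horizon data, $\nu_0$ and $\nu_1$.
\end{theorem}

For massive particles there is no condition on the twist or on the sign of the
memory.

\begin{theorem}[Timelike congruences]
\label{th:timelike}
Let $\kappa>0$ and $\cN=\RR\times S$, and let $T$ be timelike with $E$, $1/E$
and $|W|$ bounded. For every bounded function $\nu$ at most one complete
soldering solves \eqref{eq:phi}. If $E$ and $W$ are independent of $v$, exactly
one does.
\end{theorem}

\begin{theorem}[Twisting null congruences]
\label{th:twist}
Let $\kappa>0$ and $\cN=\RR\times S$, and let $T$ be null with $W$ independent
of $v$. Let $\nu\geq\nu_0>0$ be any function which is bounded together with each
of its derivatives. Then exactly one complete soldering gives $\theta^+=-E\nu$.
\end{theorem}

In each case \eqref{eq:Yphi} then gives the whole shell, and \eqref{eq:jump}
gives the $\cB$-memory of every other congruence.

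%=====================================================================
\section{Congruences crossing a Killing horizon}
\label{sec:proofs}

From here on $\nabla$, $\dv$ and $\Delta$ refer to $(S,q)$. We write
$\max Z(v)$, $\min Z(v)$ and $\osc Z(v)=\max Z(v)-\min Z(v)$ for the extrema and
the oscillation of a function on the cut $\{v\}\times S$. Besides maximum
principles and standard linear estimates \cite{GT}, we use the Harnack
inequality of Krylov and Safonov \cite{KS,GT}. It applies to non-negative
solutions of uniformly parabolic or elliptic equations with bounded
coefficients, and its constant does not depend on derivatives of the
coefficients.

\subsection{Twist-free null congruences}
\label{sec:null}

Here $L=\Delta+2s\cdot\nabla$, and \eqref{eq:phi} is parabolic with $-v$ as the
time. Suppose that $Z\geq0$ and $PZ=0$ on $[v,v+2]\times S$, with $v\geq0$.
Applying the Harnack inequality along a finite chain of charts gives
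$\max Z(v+1)\leq C\min Z(v)$. The maximum principle gives
$\max Z(v)\leq C\max Z(v+1)$. Thus
\be
\label{eq:H}
\max Z(v)\leq C_0\min Z(v),
\ee
with $C_0>1$ depending only on the horizon data, $\nu_0$ and $\nu_1$.

\emph{Bounded oscillation.} Let $\phi$ solve \eqref{eq:phi} for $v\leq R$, with
$\phi_v>0$. We claim that
\be
\label{eq:osc}
\osc\phi(v)\leq C\qquad\text{for }0\leq v\leq R-2 .
\ee
For $\kappa\neq0$ this is \eqref{eq:H} applied to $U$. For $\kappa=0$, let
$\eta$ solve \eqref{eq:phi} on $[v,v+2]\times S$ with $\eta=0$ on the last cut.
The maximum principle gives $|\eta|\leq C_1=2\max|\theta_0|/\nu_0$. The function
$Z=\phi-\eta-\min\phi(v+2)$ solves $PZ=0$. It is non-negative on the last cut
and hence on the whole slab. Since $\phi$ increases with $v$, we have
$\min Z(v)\leq C_1$. Then $\max Z(v)\leq C_0C_1$ by \eqref{eq:H}, which proves
\eqref{eq:osc}.

\emph{Uniqueness.} Let $\phi_1$ and $\phi_2$ be two such solutions. Their
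difference $\delta=\phi_2-\phi_1$ satisfies
\be
\nu\,\delta_v+\Delta\delta+\big(2s+\kappa\nabla(\phi_1+\phi_2)\big)\cdot\nabla\delta=0 .
\ee
So $\max\delta(v)$ is non-decreasing in $v$ and $\min\delta(v)$ is
non-increasing. Put $U_i=e^{\kappa\phi_i}$ if $\kappa\neq0$, and
$(U_1,U_2)=(1,\delta)$ if $\kappa=0$. In both cases $PU_i=0$. The ratio
$w=U_2/U_1$ has non-decreasing maximum $\wmax(v)$ and non-increasing minimum
$\wmin(v)$.

Applying \eqref{eq:H} to $U_1$ and to $U_2-\wmin(v+2)U_1\geq0$ gives
\be
\wmax(v)-\wmin(v+2)\leq C_0^2\,\big(\wmin(v)-\wmin(v+2)\big).
\ee
With $\varrho=1-C_0^{-2}<1$ it follows that
\be
\label{eq:contraction}
\osc w(v)\leq\varrho\,\big(\wmax(v)-\wmin(v+2)\big)\leq\varrho\,\osc w(v+2).
\ee
Let $v\geq0$ and $v+2k\leq R-2$. If $\kappa=0$, then \eqref{eq:osc} and
\eqref{eq:contraction} give $\osc\delta(v)\leq2C\varrho^k$. If $\kappa\neq0$,
then \eqref{eq:H} for $U_1$ and $U_2$ gives
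$\wmax(v+2k)\leq C_0^2\wmin(v+2k)\leq C_0^2\wmin(v)$, and so
\be
\label{eq:decay}
|\kappa|\osc\delta(v)=\log\frac{\wmax(v)}{\wmin(v)}
\leq\frac{\osc w(v)}{\wmin(v)}\leq C_0^2\varrho^k .
\ee
On all earlier cuts $\delta$ lies between $\min\delta(v)$ and $\max\delta(v)$.
The bound \eqref{eq:rate} therefore holds for the difference of any two
increasing solutions defined for $v\leq R$. Letting $R\to\infty$ proves
uniqueness.

\emph{Existence.} The solution $\phi^R$ exists on $(v_0,R]\times S$, because it
is obtained from a linear parabolic equation, whose solution $U$ stays positive
when $\kappa\neq0$. For any solution of \eqref{eq:phi} the derivative $g=\phi_v$
obeys
\be
\label{eq:g}
\nu\,g_v+\Delta g+2(s+\kappa\nabla\phi)\cdot\nabla g+\nu_v\,g=0 .
\ee
For $\phi^R$ we have $g=-\theta_0/\nu>0$ at $v=R$, so $g>0$ throughout. Subtract
constants so that all the $\phi^R$ vanish at one fixed point. By the bound just
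proved they converge locally uniformly as $R\to\infty$, and by interior
estimates for the linear equation they converge smoothly. The limit $\phi$
solves \eqref{eq:phi} and has $g\geq0$.

At a maximum of $\phi$ on any cut, \eqref{eq:phi} gives
\be
\label{eq:speed}
\nu\,g\geq-\theta_0>0 .
\ee
If $g$ vanished at some point, the strong maximum principle for \eqref{eq:g}
would make it vanish on all later cuts, contradicting \eqref{eq:speed}. Thus
$\phi$ is a soldering. Finally, suppose that $\nu$ is bounded on $\RR\times S$.
By \eqref{eq:speed}, $\max\phi(v)$ increases at a rate bounded below by a
positive constant. Hence $\phi\to-\infty$ as $v\to-\infty$, and by
\eqref{eq:osc} also $\phi\to\infty$ as $v\to\infty$. This proves Theorem
\ref{th:null}.

\subsection{Timelike congruences}
\label{sec:timelike}

We now have $\kappa>0$ and therefore $c>0$. At a negative interior minimum of a
function $Z$ one has $PZ>0$, whatever the sign of $\nu$ and even if $h$ is
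degenerate. This gives a comparison principle: if $PZ\leq0$ on a slab and
$Z\geq0$ at both ends, then $Z\geq0$ on the slab. The past end may be at
$v=-\infty$, provided that $Z\to0$ uniformly there. By Dini's theorem the
function $U$ of a complete soldering has this property.

\emph{Uniqueness.} For timelike $T$ the tensor $h$ is the inverse of the
Riemannian metric $q+\tau\otimes\tau$, so $P$ is uniformly elliptic with bounded
coefficients. The elliptic Harnack inequality gives \eqref{eq:H} for every
non-negative solution on $[v-2,v+2]\times S$, with $C_0$ independent of
$v\in\RR$. For two complete solderings the comparison principle gives
\be
\label{eq:sandwich}
\wmin(R)\,U_1\leq U_2\leq\wmax(R)\,U_1\qquad\text{for }v\leq R .
\ee
So $\wmax$ is again non-decreasing and $\wmin$ is non-increasing. The
derivations of \eqref{eq:contraction} and \eqref{eq:decay} now apply for every
$v$ and $k$. Hence $\wmax=\wmin$, and $w$ is constant by \eqref{eq:sandwich}.

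\emph{Existence.} Let $h$ be independent of $v$. Solve $PU=0$ on
$[-R,R]\times S$ with $U=0$ at $v=-R$ and $U=1$ at $v=R$. Then $0<U<1$ in the
interior, so $G=U_v$ is non-negative at both ends. It satisfies
\be
\label{eq:G}
P'G\equiv LG+(\nu G)_v-c\,G=0 .
\ee
The coefficient $\nu_v-c$ has no definite sign, so we prove $G\geq0$ by duality.
The formal adjoint with respect to the product volume is
$P'^*=L^*-\nu\partial_v-c$. On functions of $x$ alone $\nu$ drops out, and
\be
P'^*\psi=-L_0^*\psi,\qquad L_0=c-\Delta-2s\cdot\nabla .
\ee
Since $c>0$, the operator $L_0$ on $S$ has an inverse that preserves
non-negativity, and so does its adjoint. Let $\psi\geq0$ solve $L_0^*\psi=1$. At
a zero of $\psi$ we would have $L_0^*\psi=-\Delta\psi\leq0$, so in fact
$\psi>0$.

Thus $P'^*$ has a positive strict supersolution, and it obeys the maximum
principle. For every smooth $f\geq0$ there is therefore a solution $\Psi\geq0$
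of $P'^*\Psi=-f$ that vanishes at $v=\pm R$. Green's identity gives
\be
\int_{[-R,R]\times S}fG=\int_{v=-R}h^{vv}G\,\Psi_v-\int_{v=R}h^{vv}G\,\Psi_v\geq0 .
\ee
Since $f$ is arbitrary, $G\geq0$.

Next, for sufficiently small $\lambda>0$,
\be
Pe^{\lambda v}=\big(h^{vv}\lambda^2+(\nu-2s\cdot W)\lambda-c\big)e^{\lambda v}\leq0 ,
\ee
and the comparison principle gives
\be
\label{eq:barrier}
U(v,x)\leq e^{\lambda(v-v')}\max U(v')\qquad\text{for }v\leq v' .
\ee
Rescale $U$ to equal $1$ at a fixed point and let $R\to\infty$. By the Harnack
inequality and interior estimates, a subsequence converges smoothly on compact
sets. The limit is a positive solution on $\RR\times S$ which satisfies
$U_v\geq0$ and \eqref{eq:barrier}. By \eqref{eq:barrier}, $U\to0$ as
$v\to-\infty$ and $\max U(v)\to\infty$ as $v\to\infty$. By \eqref{eq:H},
$\min U(v)\to\infty$ as well. In particular $G$ is not identically zero, so the
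strong maximum principle for \eqref{eq:G} gives $G>0$. Hence
$\phi=\kappa^{-1}\log U$ is a complete soldering, which proves Theorem
\ref{th:timelike}.

\subsection{Twisting null congruences}

For null $T$ we have $h^{ab}\tau_b=0$. If $W$ is independent of $v$, the
function $\nu$ of \eqref{eq:nu} therefore satisfies
$\theta^+=-h^{ab}D^+_a\tau_b=-E(\nu+\dv W)$. Replacing $v$ by $v+f(x)$, where
$\Delta f=\dv W$, we may assume that $\dv W=0$. The function $\nu$ of Theorem
\ref{th:twist} is then the one in \eqref{eq:U}.

We will obtain the soldering as a limit of the elliptic case, so we keep a
constant $\epsilon\in[0,1]$ in $h^{vv}=|W|^2+\epsilon$. Explicitly,
\be
\label{eq:Pexplicit}
PU=\Delta U-2\dv(WU_v)+h^{vv}U_{vv}+2s\cdot\nabla U+(\nu-2s\cdot W)U_v-c\,U .
\ee
For $\epsilon=0$ this is locally $\sum_Ae_A^2+\nu\,n+X-c$, where $X$ is a
combination of the $e_A$. The $e_A$ and the drift $\nu n+X$ span the tangent
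space, so distributional solutions are smooth by H\"ormander's theorem
\cite{Hormander}.

We also use the strong maximum principle for such operators \cite{Bony}. If a
non-negative solution vanishes at a point, it vanishes along every curve from
that point whose tangent is a combination of the $e_A$ plus a non-negative
multiple of the drift. The sign of the coefficient of order zero is immaterial
for this statement. Curves tangent to the $e_A$ reach every generator while $v$
changes by at most $\operatorname{diam}(S)\max|W|$, and from there we can follow
$n$. Consequently,
\begin{quote}
$(*)$ a non-negative solution with a zero vanishes on all sufficiently late cuts.
\end{quote}
The same holds for solutions of \eqref{eq:G}. The following lemma takes the
place of the Harnack inequality.

\begin{lemma}
\label{lem:compact}
Let $P_k$ be operators of the form \eqref{eq:Pexplicit} with $\epsilon_k\to0$
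and $\nu_0\leq\nu_k\leq\nu_1$, where $\nu_k$ converges smoothly on compact sets.
Let $U_k>0$ solve $P_kU_k=0$ on $\RR\times S$, with $\partial_vU_k\geq0$ and
$\int_SU_k(0,\cdot)=1$. Then a subsequence converges locally uniformly to a
smooth positive solution of the limiting equation.
\end{lemma}

\emph{Proof.} We omit the index $k$ in the estimates, whose constants do not
depend on it.

We first bound $I(v)=\int_SU(v,\cdot)$. Let $m\geq3$, and let $\chi(v)\geq0$ be
a $C^2$ function supported in $[-1,3]$ and equal to $y^m$ on $[0,3]$, where
$y=3-v$. Multiply \eqref{eq:Pexplicit} by $\chi$, use $\nu U_v\geq\nu_0U_v$ and
integrate by parts. This gives
\be
\label{eq:test}
\int_{\RR\times S}U\,\Big\{h^{vv}\chi''-(\nu_0-2s\cdot W)\chi'-(c+2\dv s)\chi\Big\}\leq0 .
\ee
We have $2m|s||W|y\leq m(m-1)|W|^2+2|s|^2y^2$. On $[0,3]$ the expression in
braces is therefore at least
\be
y^{m-1}\big(m\nu_0-(2|s|^2+c+2\dv s)\,y\big),
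\ee
which is at least $y^{m-1}$ once $m$ is fixed large enough. So \eqref{eq:test}
gives $\int_1^2I\,\dd v\leq C\int_{-1}^0I\,\dd v$, and monotonicity gives
$I(1)\leq CI(0)$. The argument is invariant under translation, so
$I(v+1)\leq CI(v)$ for all $v$. Thus the $U_k$ are bounded in $L^1$ on each cut.

We next improve this to a pointwise bound. Let $\chi\geq0$ now be smooth, with
unit integral and compact support in $v<v_1$, and put
$\bar U(x)=\int\chi U\,\dd v$. Equation \eqref{eq:Pexplicit} gives an elliptic
equation on $S$,
\be
\label{eq:average}
L_0\bar U=\dv f_1+f_0,
\ee
where
\be
f_1=2W\!\int\chi'U\,\dd v,\qquad
f_0=\int\big(h^{vv}\chi''+2s\cdot W\chi'\big)U\,\dd v+\int\chi\,\nu\,U_v\,\dd v .
\ee
By monotonicity the last integral lies between $0$ and
$-\nu_1\int\chi'U\,\dd v$, and $|f_0|+|f_1|\leq C_\chi U(v_1,\cdot)$.

The Green function of $L_0$ and its gradient are $O(\mathrm{dist}^{1-d})$. By
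Young's inequality, a bound on $U(v_1,\cdot)$ in $L^r$ therefore gives a bound
on $\bar U$ in $L^{\tilde r}$, where $1/\tilde r=1/r-1/(d+1)$. If $\chi$ is
supported in $(v,v_1)$, then $U(v,\cdot)\leq\bar U$. Starting from $r=1$, after
$d+1$ steps we find that the $U_k$ are uniformly bounded on each cut, and hence
on each slab. The $W^{1,r}$ estimate for \eqref{eq:average} with $r>d$ then
shows that the $\bar U_k$ are equicontinuous for each $\chi$.

Now take a subsequence that converges weak-$*$ in $L^\infty$ on each slab. The
limit $U_\infty\geq0$ is non-decreasing in $v$ and solves the limiting equation
in the sense of distributions, so it is smooth. By equicontinuity, each average
$\bar U_k$ converges uniformly on $S$. On a short interval of $v$, the function
$U_k$ lies between its averages over short intervals immediately before and
after. Since $U_\infty$ is continuous, it follows that $U_k\to U_\infty$ locally
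uniformly. If $U_\infty$ had a zero, it would vanish identically by $(*)$ and
monotonicity. This contradicts the normalisation. \hfill$\square$

\medskip
By the assumption on $\nu$, every sequence of its translates in $v$ has a
subsequence that converges smoothly on compact sets. We can therefore apply the
lemma, with $\epsilon_k=0$, to normalised translates of any positive
non-decreasing solution $U$. This shows that
\be
\label{eq:H3}
\sup_{v\in\RR}\ \frac{\max U(v)}{\min U(v)}<\infty .
\ee

\emph{Existence.} The construction in section \ref{sec:timelike} required only
that $h$ be positive definite and independent of $v$. We apply it with
$\epsilon=1/k$. The exponent $\lambda$ in \eqref{eq:barrier} can be chosen
independent of $k$. The lemma then gives a positive non-decreasing solution for
$\epsilon=0$ that satisfies \eqref{eq:barrier}. By \eqref{eq:barrier} and
\eqref{eq:H3}, it tends to $0$ in the past and to $\infty$ in the future. If
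$U_v$ had a zero, then $(*)$ applied to \eqref{eq:G} would make $U$ independent
of $v$ at late times. So $U_v>0$, and we have a complete soldering.

\emph{Uniqueness.} For two complete solderings \eqref{eq:sandwich} still holds,
and $\wmax/\wmin$ is bounded by \eqref{eq:H3}. As $v\to\infty$, therefore,
$\wmax$ increases to a finite limit $w_+$ and $\wmin$ decreases to a limit
$w_->0$. Translate $U_1$ and $U_2$ by $v_k\to\infty$ and divide both by
$\int_SU_1(v_k,\cdot)$. By the lemma, a subsequence converges locally uniformly
to two positive solutions $\hat U_1$ and $\hat U_2$ of one limiting equation.

The solutions $w_+\hat U_1-\hat U_2$ and $\hat U_2-w_-\hat U_1$ are
non-negative, and each has a zero on the cut $v=0$. By $(*)$ both vanish on late
cuts. Their sum is $(w_+-w_-)\hat U_1$, so $w_+=w_-$. Since $w_-\leq w\leq w_+$
everywhere, $w$ is constant. This proves Theorem \ref{th:twist}.

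%=====================================================================
\section{How the expansion determines the shell}
\label{sec:examples}

We now take the same horizon on both sides, with each generator soldered to
itself and with $v$ the Killing parameter of $\cM^-$. Then $\phi=v$ gives the
original space-time with no shell. For the light rays normal to the cuts we have
$\tau=\dd v$ and
\be
\label{eq:numu}
\nu=-\theta_0+8\pi\mu .
\ee
Once $\phi$ has been found from $\mu$, equations \eqref{eq:content} and
\eqref{eq:Yphi} give the pressure, the current and the shear memory:
\begin{gather}
8\pi p=\kappa(1-\phi_v)-\frac{\phi_{vv}}{\phi_v},\qquad
8\pi j_A=\nabla_A\big(\log\phi_v+\kappa\phi\big),\\
\label{eq:shear}
[\sigma_{AB}]=\Big(\frac{\nabla_A\nabla_B\phi+\kappa\phi_A\phi_B+2s_{(A}\phi_{B)}+K_{AB}}{\phi_v}-K_{AB}\Big)^{\rm TF},
\end{gather}
where TF denotes the trace-free part.

\subsection{Kerr--Newman solderings}

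Use ingoing coordinates with advanced time $t$ and polar angle $\vartheta$, and
put $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta_r=r^2-2Mr+a^2+e^2$. The surfaces
of constant $t$ and $r$ have area density
$J=\big((r^2+a^2)^2-\Delta_ra^2\sin^2\vartheta\big)^{1/2}\sin\vartheta$. On the
event horizon $\kappa=(r-M)/(r^2+a^2)$, $N^r=-(r^2+a^2)/\Sigma$ and
$N^\vartheta=0$. Hence
\be
\theta_0=N^r\partial_r\log J=-\frac{2r-\kappa a^2\sin^2\vartheta}{\Sigma}.
\ee
This is negative because $\kappa a^2<r$, so \eqref{eq:assumption} holds. We
obtain three consequences.

First, by Theorem \ref{th:null} and \eqref{eq:numu}, every smooth bounded
$\mu\geq0$ is the energy density of exactly one shell, also in the extremal
case. If $\mu=0$ then $\phi=v+\text{const}$, so the pressure, the current and
the gravitational wave all vanish. Compared with the Schwarzschild result of
\cite{BO}, one condition replaces four, and rotation, charge and extremality are
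allowed.

Second, let the black hole be non-extremal and take any timelike congruence that
is invariant under the Killing flow. Then $E$, $W$ and $Q^-$ are independent of
$v$. By Theorem \ref{th:timelike}, every smooth bounded function on the horizon
is the expansion memory of exactly one complete soldering.

Third, the ingoing principal null congruence $T=-\partial_r$, which twists when
$a\neq0$, is invariant under the Killing flow and has $E=\Sigma/(r^2+a^2)$ and
$\theta^-=-2r/\Sigma<0$. In the non-extremal case Theorem \ref{th:twist}
therefore applies to every memory $[\theta]\leq0$ that is bounded together with
its derivatives. In particular, no non-trivial shell with a complete soldering
leaves the expansion of these rays unchanged.

\subsection{Schwarzschild solderings}

Here $\kappa=1/4M$, $s=0$ and $\theta_0=-1/M$. In terms of $V=e^{\kappa v}$ and
the Laplacian $\Delta_1$ of the unit sphere, \eqref{eq:U} reads
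\be
\label{eq:schw}
(1+8\pi M\mu)\,VU_V+(\Delta_1-1)U=0 .
\ee
This is the expression for $\mu$ in \cite{BO}, read as an equation for the
soldering. The supertranslation $U=V+f(x)$ has $8\pi M\mu=(1-\Delta_1)f/V$,
which is the Dray--'t~Hooft equation. When $f$ is smooth and this density is
non-negative, Theorem \ref{th:null} shows that no other shell has the same
density. The form of the soldering assumed in \cite{DtH} is thus forced by the
source.

For a weak source of compact support the reconstruction is explicit. Put
$\phi=v+\eta$, linearise \eqref{eq:phi} and expand in spherical harmonics. To
first order in $\mu$,
\be
\label{eq:linear}
\eta_{\ell m}(v)=8\pi M\int_v^\infty e^{-\ell(\ell+1)(v'-v)/4M}\mu_{\ell m}(v')\,\dd v',
\qquad [\sigma_{AB}]=(\nabla_A\nabla_B\eta)^{\rm TF}.
\ee

Finally, the global hypotheses cannot be omitted. For a real spherical harmonic
$\mathcal{Y}_\ell$ with $\ell\geq2$, the function
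\be
\label{eq:invisible}
U=V+\zeta\,V^{\ell^2+\ell+1}\mathcal{Y}_\ell
\ee
solves \eqref{eq:schw} exactly with $\mu=0$. For any given $R$ it defines a
soldering on $v<R$ if the constant $\zeta$ is small enough. Its expansion memory
is zero, while its shear memory $(\nabla_A\nabla_BU)^{\rm TF}/U_v$ is not. So
data that end at a finite time leave infinitely many shells undetermined, and
they can give only an estimate such as \eqref{eq:rate}. These solutions are
excluded on the whole horizon because $U_V$ eventually changes sign.

Relabelling the wavefronts by $v-\log(R-v)$ turns \eqref{eq:invisible} into an
example on $\RR\times S$ with $\nu$ bounded below but not above. Theorem
\ref{th:null} is therefore false without the upper bound. Compactness of $S$
matters too. On a null plane, the soldering $\phi=v-f(x)$ with $f$ harmonic
gives $h^{ab}Y_{ab}=-\Delta f=0$ for every congruence, although the shell
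carries a wave whenever $f$ is not affine.

%=====================================================================
\section{Discussion}
\label{sec:discussion}

We have shown that, under the hypotheses of Theorems
\ref{th:null}--\ref{th:twist}, the $\cB$-memory of \cite{OD} is a complete
record of a horizon shell. Its trace, measured by one congruence, is free data.
The shear memory and the stress-energy of the shell follow from it.

There is a parallel at null infinity, where the displacement memory is obtained
from a scalar source, which includes the radiated energy per unit solid angle,
by solving an elliptic equation on the sphere \cite{Christodoulou}. Equations
\eqref{eq:phi} and \eqref{eq:shear} play this role on a horizon, for shells of
arbitrary strength and time dependence. For twist-free light rays the shell on a
given cut is fixed by the memory on that cut and later ones, and by
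\eqref{eq:rate} the influence of very late cuts is exponentially small.

The results have some limits. The identification of the generators of the two
sides is part of the data and is not reconstructed. Prescribing $\mu\geq0$ does
not ensure that the resulting pressure and current obey an energy condition. We
have not treated timelike or twisting congruences on extremal horizons, nor null
congruences whose expansion after the shell changes sign. In the last case some
restriction is unavoidable, since for $\tau=\dd v$ the inequality
\eqref{eq:speed} forces $\theta^+$ to be negative somewhere on every cut. It
would be interesting to find the exact condition.

%=====================================================================
\end{document}
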